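\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Xt}{{\tilde X}}
\newcommand{\Pt}{{\tilde P}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[An elementary derivation of Silverman's gcd bound]
{Hypersurface Sections, Vojta's Conjecture, and Silverman's Bound for
Generalized Greatest Common Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman showed that Vojta's conjecture for a blowup implies an upper
bound for generalized greatest common divisors. We give a short proof
of this implication that needs no ampleness criterion, no theory of big
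divisors, and no formula for the canonical class of a blowup. Its
geometric ingredients are a hypersurface through a closed set and the
identity $dt\wedge dt=0$. It also improves the constant~$\delta$ in
Silverman's bound, to a value that is best possible for the projective
plane.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Bugeaud, Corvaja, and Zannier~\cite{BCZ},
multiplicatively independent integers $a,b\ge2$ satisfy
$\log\gcd(a^n-1,b^n-1)=o(n)$. Corvaja and Zannier~\cite{CZ} extended
the estimate to pairs of $S$-units. Silverman recognized the left-hand
side as a height on a blowup, and was led to the following general
statement. (The notation is explained in Section~\ref{sec:gcd}.)

\begin{theorem}[Silverman {\cite[Theorem~6]{Sil}}]
\label{thm:silverman}
Let $X$ be a smooth projective variety over a number field~$k$, with an
ample divisor~$A$ and a smooth subvariety~$Y$ of codimension $r\ge2$.
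Suppose that $D=-K_X$ is a normal crossings divisor disjoint from~$Y$,
and that Vojta's conjecture holds for the blowup of~$X$ along~$Y$ and
the pullback of~$D$. Then there is a $\delta=\delta(X,Y,A)>0$ with the
following property. Given a finite set of places~$S$ and $0<\e<r-1$,
there are a Zariski closed set $Z\subsetneq X$ and a constant~$C$ such
that all $P\in X(k)\smallsetminus Z$ satisfy
\begin{equation}
  \label{eq:main}
  h_{\gcd}(P;Y)\le \e\, h_{X,A}(P)
  +\frac{1}{r-1+\delta\e}\,h'_{X,D,S}(P)+C.
\end{equation}
\end{theorem}

Write $\pi:\Xt\to X$ for the blowup and $E$ for its exceptional
divisor. The proof in~\cite{Sil} quotes two results. One is the formula
$K_\Xt\sim\pi^*K_X+(r-1)E$. The other is the ampleness of
$\pi^*A-\frac1NE$ for large~$N$, obtained there from the
Nakai--Moishezon criterion. Vojta's inequality for this particular
ample class gives~\eqref{eq:main} with $\delta=1/N$.

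A quicker route starts from the form of Vojta's conjecture that allows
a big divisor in the error term, and takes that divisor to be~$\pi^*A$.
Garcia-Fritz and Pasten~\cite[\S3.1]{GP} write this out when~$Y$ is
finite and there is no boundary divisor. This route still uses the
formula for~$K_\Xt$. It also needs Kodaira's
lemma~\cite[Proposition~2.2.6]{Laz} to pass from the ample form of the
conjecture, which is the hypothesis in~\cite{Sil}, to the big form, and
by itself it gives only $\delta=0$.

In this note we prove Theorem~\ref{thm:silverman} without any of these
results. We apply Vojta's inequality with an arbitrary ample divisor,
and we bound both its height and the gcd by choosing hypersurface
sections of~$X$, which are then put into~$Z$. Inequality~\eqref{eq:main}
turns out to be the sum of Vojta's inequality and $\delta\e$~times the
trivial bound $h_{\gcd}\le c\,h_{X,A}+O(1)$. This explains the
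constant~$\delta$ and gives it the value $(r-1)/c$.

Silverman's argument is already short, and the saving lies in how much
must be known to follow it. The choice of the pair $(\Xt,\pi^*D)$
is his. Our two tools are classical. The first is a version of the
principle that ample heights dominate all others; Garcia-Fritz and
Pasten use hypersurfaces through~$Y$ in just this way to prove their
gcd bound~\cite[Theorem~3.1]{GP}. The second is the easy half of the
usual Jacobian computation on a blowup.

Section~\ref{sec:Q} describes what the improved constant says about
ordinary gcds. Sections~\ref{sec:gcd} and~\ref{sec:vojta} recall the
definitions and the conjecture. The whole proof of
Theorem~\ref{thm:silverman}, in the sharper form of
Theorem~\ref{thm:main}, is in Section~\ref{sec:proof}.
Section~\ref{sec:special} returns to the special case, and
Section~\ref{sec:final} comments on the hypothesis and on unconditional
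results.

\section{A special case over $\QQ$}
\label{sec:Q}

For a finite set of primes~$S$ and an integer $x\ne0$, let $|x|'_S$ be
what remains of~$|x|$ once all prime factors in~$S$ are removed.
Silverman suggests in~\cite[Example~1]{Sil} that every $\delta<1$
should be admissible for~$\PP^2$ blown up at $[1,1,1]$. In fact
$\delta=1$ is admissible, and no larger value is.

\begin{theorem}
\label{thm:plane}
Let $S$ be a finite set of primes and let $\e>0$.
\begin{enumerate}
\item[(a)]
Suppose that Vojta's conjecture holds for~$\PP^2$ blown up at
$[1,1,1]$. Then there are a nonzero $f\in\ZZ[x,y]$ and a constant~$C$
such that
\[
  \gcd(\alpha-1,\beta-1)\le
  C\max\{|\alpha|,|\beta|\}^{\e}\,\bigl(|\alpha\beta|'_S\bigr)^{1/(1+\e)}
\]
for all nonzero integers $\alpha,\beta$ with $f(\alpha,\beta)\ne0$.
\item[(b)]
If $2\in S$, $\delta>1$, and $\e<1-1/\delta$, then the conclusion
of~{\upshape(a)} becomes false when $1/(1+\e)$ is replaced by
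$1/(1+\delta\e)$.
\end{enumerate}
\end{theorem}

\section{Heights and generalized gcds}
\label{sec:gcd}

All varieties and divisors are defined over~$k$. Our notation is as
follows.
\begin{itemize}
\item[$k$] a number field.
\item[$S$] a finite set of places of~$k$.
\item[$X$] a smooth projective variety of dimension~$n$.
\item[$A$] an ample divisor on~$X$.
\item[$Y$] a smooth subvariety of~$X$ of codimension $r\ge2$.
\item[$\pi$] the blowup $\Xt\to X$ along~$Y$.
\item[$E$] the exceptional divisor, whose ideal is generated by the
pullbacks of the functions vanishing on~$Y$.
\end{itemize}
Thus $\Xt$ is a smooth projective variety and~$\pi$ is an isomorphism
over $X\smallsetminus Y$. We write~$\Pt$ for the point above a point
$P\notin Y$.

A divisor~$F$ on a smooth projective variety~$V$ has a Weil
height~$h_{V,F}$ and local heights $\lambda_{V,F}(\,\cdot\,,v)$. Away
from $\Supp F$, put
\[
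  h_{V,F,S}=\sum_{v\in S}\lambda_{V,F}(\,\cdot\,,v),\qquad
  h'_{V,F,S}=\sum_{v\notin S}\lambda_{V,F}(\,\cdot\,,v).
\]
We use only the basic properties of these
functions~\cite[Theorems~B.3.2 and~B.8.1]{HS}. Up to~$O(1)$, all three
are additive in~$F$ and compatible with pullback, $h_{V,F}$ depends
only on the linear equivalence class of~$F$, and
$h_{V,F}=h_{V,F,S}+h'_{V,F,S}$. If~$F$ is effective, all three are
bounded below away from $\Supp F$; we call this \emph{positivity}.

\begin{definition}[\cite{Sil}]
The \emph{generalized gcd} of $P\in X(k)\smallsetminus Y$ relative
to~$Y$ is $h_{\gcd}(P;Y)=h_{\Xt,E}(\Pt)$.
\end{definition}

\begin{definition}
We write $\phi(P)\preceq\psi(P)$ if there are a Zariski closed set
$Z\subsetneq X$ and a constant~$C$ such that both sides are defined,
and $\phi(P)\le\psi(P)+C$, for all $P\in X(k)\smallsetminus Z$.
\end{definition}

Such relations can be chained, added, and multiplied by positive
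constants. A proper closed subset of~$\Xt$ has dimension less than~$n$,
so its image in~$X$ is a proper closed subset and may always be put
into~$Z$.

\section{Vojta's inequality}
\label{sec:vojta}

We take the conjecture in the same form as~\cite{Sil}. Normal crossings
divisors are effective and reduced, and may be zero.

\begin{conjecture}[Vojta {\cite[Conjecture~3.4.3]{Vojta}}]
\label{conj:vojta}
Let $V$ be a smooth projective variety and~$\Delta$ a normal crossings
divisor on~$V$. Given an ample divisor~$H$, a finite set of places~$S$,
and $\eta>0$, the inequality
\[
  h_{V,\Delta,S}(Q)+h_{V,K_V}(Q)\le\eta\,h_{V,H}(Q)+O(1)
\]
holds for all $Q\in V(k)$ outside some proper Zariski closed subset.
\end{conjecture}

\section{From Vojta's inequality to the gcd bound}
\label{sec:proof}

We start with two observations. The first is that for every divisor~$F$
on~$\Xt$ there is an integer $m\ge1$ such that
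\begin{equation}
  \label{eq:trivial}
  h_{\Xt,F}(\Pt)\preceq m\,h_{X,A}(P).
\end{equation}
Indeed, embed~$X$ in projective space by a multiple of~$A$, and take a
hypersurface that contains $\pi(\Supp F)$ but not~$X$. It cuts out an
effective divisor $B\sim mA$, and every component of~$F$ occurs
in~$\pi^*B$. After multiplying~$B$ and~$m$ by a large integer,
$\pi^*B-F$ is effective. Positivity now gives~\eqref{eq:trivial}.

For the second, let $K_X$ be the divisor of a rational
$n$-form~$\omega$, and let $K_\Xt$ be the divisor of~$\pi^*\omega$. Then
\begin{equation}
  \label{eq:jacobian}
  K_\Xt\ge\pi^*K_X+(r-1)E.
\end{equation}
The two sides agree away from~$E$. Near a point $Q\in E$, let $t$ be a
local equation for~$E$. Choose local coordinates $x_1,\dots,x_n$
at~$\pi(Q)$ with $x_1,\dots,x_r$ vanishing on~$Y$. For $i\le r$ we have
$\pi^*x_i=tu_i$ with~$u_i$ regular, so $\pi^*dx_i=t\,du_i+u_i\,dt$.
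Since $dt\wedge dt=0$, the form $\pi^*(dx_1\wedge\dots\wedge dx_n)$ is
divisible by~$t^{r-1}$. This is~\eqref{eq:jacobian}, because
$\omega/(dx_1\wedge\dots\wedge dx_n)$ is a local equation for~$K_X$.

Now suppose that $D=-K_X$ is a normal crossings divisor disjoint
from~$Y$. Then $\pi^*D$ has normal crossings too, and we assume
Conjecture~\ref{conj:vojta} for $(\Xt,\pi^*D)$. Let~$H$ be any ample
divisor on~$\Xt$. Taking $F=E$ and $F=H$ in~\eqref{eq:trivial} gives
constants $c,c'>0$ with
\begin{equation}
  \label{eq:constants}
  h_{\gcd}(P;Y)\preceq c\,h_{X,A}(P),\qquad
  h_{\Xt,H}(\Pt)\preceq c'\,h_{X,A}(P).
\end{equation}
Put $\delta=(r-1)/c$, and fix~$S$ and $\e>0$. We use in
turn~\eqref{eq:jacobian} with positivity, Vojta's inequality with
$\eta=\delta\e^2/c'$, and~\eqref{eq:constants}:
\begin{align*}
  (r-1)h_{\gcd}(P;Y)&-h'_{X,D,S}(P)\\
  &=h_{X,D,S}(P)+h_{X,K_X}(P)+(r-1)h_{\Xt,E}(\Pt)+O(1)\\
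  &\preceq h_{\Xt,\pi^*D,S}(\Pt)+h_{\Xt,K_\Xt}(\Pt)\\
  &\preceq \eta\,h_{\Xt,H}(\Pt)\\
  &\preceq \delta\e^2\,h_{X,A}(P).
\end{align*}
The first relation in~\eqref{eq:constants}, multiplied by~$\delta\e$,
reads
\[
  \delta\e\,h_{\gcd}(P;Y)\preceq(r-1)\e\,h_{X,A}(P).
\]
The sum of the two is
\[
  (r-1+\delta\e)\,h_{\gcd}(P;Y)
  \preceq\e\,(r-1+\delta\e)\,h_{X,A}(P)+h'_{X,D,S}(P),
\]
and division by $r-1+\delta\e$ gives~\eqref{eq:main}. We have proved
the following statement, which contains Theorem~\ref{thm:silverman}.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth projective variety over~$k$, with an ample
divisor~$A$ and a smooth subvariety~$Y$ of codimension $r\ge2$. There
is a constant $c=c(X,Y,A)>0$ with
$h_{\gcd}(P;Y)\preceq c\,h_{X,A}(P)$. Take any such~$c$, and set
\[
  \delta=\frac{r-1}{c}.
\]
Suppose that $D=-K_X$ is a normal crossings divisor disjoint from~$Y$,
and that Conjecture~\ref{conj:vojta} holds for $(\Xt,\pi^*D)$. Then
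for each finite set of places~$S$ and each $\e>0$,
\[
  h_{\gcd}(P;Y)\preceq \e\,h_{X,A}(P)
  +\frac{1}{r-1+\delta\e}\,h'_{X,D,S}(P).
\]
\end{theorem}

\begin{remark}
By positivity of~$h'_{X,D,S}$, a larger~$\delta$ gives a stronger
inequality. If $N\pi^*A-E$ is ample, as in~\cite{Sil}, then its height
is bounded below, so we may take $c=N$. Theorem~\ref{thm:main} then
gives $\delta=(r-1)/N$, which is at least Silverman's value~$1/N$.
\end{remark}

\begin{remark}
\label{rem:hypersurface}
A single hypersurface through~$Y$ suffices to compute a value
of~$\delta$. If~$Y$ lies on an effective divisor $B\sim mA$, then
$\pi^*B\ge E$, so we may take $c=m$ and $\delta=(r-1)/m$.
\end{remark}

\section{Proof of Theorem~\ref{thm:plane}}
\label{sec:special}

\begin{proof}
(a) Take $X=\PP^2$ and $Y=[1,1,1]$, let~$A$ be a line, and let~$D$ be
the sum of the coordinate lines. Add the infinite place to~$S$. Here
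$r=2$ and~$Y$ lies on a line, so Remark~\ref{rem:hypersurface} gives
$\delta=1$. At $P=[1,\alpha,\beta]\ne Y$, a local height for~$E$ is
\[
  \log\frac{\max\{1,|\alpha|_v,|\beta|_v\}}
           {\max\{|\alpha-1|_v,|\beta-1|_v\}}.
\]
For nonzero integers $\alpha,\beta$, the archimedean term is bounded,
and up to~$O(1)$ we have
\begin{gather*}
  h_{\gcd}(P;Y)=\log\gcd(\alpha-1,\beta-1),\\
  h_{X,A}(P)=\log\max\{|\alpha|,|\beta|\},\qquad
  h'_{X,D,S}(P)=\log|\alpha\beta|'_S.
\end{gather*}
Now exponentiate the inequality of Theorem~\ref{thm:main}, and take
$f(x,y)=G(1,x,y)$ for a nonzero integral form~$G$ that vanishes on the
exceptional set.

(b) The condition on~$\e$ says that $\theta=\e+1/(1+\delta\e)$ is less
than~$1$. Fix an integer $b\ge1$ and consider
\[
  \alpha=2^j,\qquad \beta=1+b(2^j-1)\qquad(j\ge1).
\]
Then $\gcd(\alpha-1,\beta-1)=2^j-1$, while $\max\{\alpha,\beta\}$ and
$|\alpha\beta|'_S$ are both at most~$2^jb$. The proposed inequality
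would give $2^j-1\le C(2^jb)^\theta$, which fails for all large~$j$.
So~$f$ vanishes at infinitely many points of the line $y-1=b(x-1)$, and
hence on the whole line. As this holds for every~$b$, we get $f=0$, a
contradiction.
\end{proof}

\section{Final remarks}
\label{sec:final}

The instance of Vojta's conjecture assumed in Theorem~\ref{thm:main}
is equivalent to the conclusion, so it cannot be weakened. To see this
we use, for the only time, the equality
$K_\Xt\sim\pi^*K_X+(r-1)E$ of~\cite[Exercise~II.8.5]{Har}. It shows that
the left-hand side of Vojta's inequality for $(\Xt,\pi^*D)$ is
\[
  (r-1)h_{\gcd}(P;Y)-h'_{X,D,S}(P)+O(1).
\]
By~\eqref{eq:main} and positivity, this is $\preceq(r-1)\e\,h_{X,A}(P)$.
For any ample~$H$ there is an $\ell\ge1$ with $\ell H-\pi^*A$ ample, so
$h_{X,A}(P)\preceq\ell\,h_{\Xt,H}(\Pt)$. Since~$\e$ is arbitrary, Vojta's
inequality follows.

Unconditional results therefore lie much deeper than anything in this
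note. Levin proved gcd bounds for integral points on
tori~\cite{LevinTori}, and Xiao~\cite{Xiao} extended them to almost
units and compared the outcome with~\eqref{eq:main}. Levin has
recently treated blowups of abelian surfaces~\cite{LevinAb}. His
introduction also reports two announcements, made in December 2026, of
proofs of Vojta's conjecture in general, one by Alp\"oge and a
collaborator and one by OpenAI~\cite{OAI}. We have neither used nor
checked these. Granting either, the conclusions of
Theorems~\ref{thm:plane}(a) and~\ref{thm:main} hold unconditionally.

\begin{thebibliography}{99}

\bibitem{BCZ}
Y. Bugeaud, P. Corvaja, U. Zannier,
An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$,
\emph{Math. Z.} \textbf{243} (2003), 79--84.

\bibitem{CZ}
P. Corvaja, U. Zannier,
A lower bound for the height of a rational function at $S$-unit points,
\emph{Monatsh. Math.} \textbf{144} (2005), 203--224.

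\bibitem{GP}
N. Garcia-Fritz, H. Pasten,
A criterion for non-density of integral points,
arXiv:2311.17701.

\bibitem{Har}
R. Hartshorne,
\emph{Algebraic Geometry}, GTM 52, Springer, 1977.

\bibitem{HS}
M. Hindry, J.H. Silverman,
\emph{Diophantine Geometry: An Introduction}, GTM 201, Springer, 2000.

\bibitem{Laz}
R. Lazarsfeld,
\emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{LevinTori}
A. Levin,
Greatest common divisors and Vojta's conjecture for blowups of
algebraic tori,
\emph{Invent. Math.} \textbf{215} (2019), 493--533.

\bibitem{LevinAb}
A. Levin,
A classical proof of Vojta's conjecture for blowups of abelian surfaces
and Silverman's GCD conjecture for elliptic divisibility sequences,
arXiv:2612.27652.

\bibitem{OAI}
OpenAI,
Vojta's conjecture and strong Bombieri--Lang,
preprint, December 2026.

\bibitem{Sil}
J.H. Silverman,
Generalized greatest common divisors, divisibility sequences, and
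Vojta's conjecture for blowups,
\emph{Monatsh. Math.} \textbf{145} (2005), 333--350.
Statements are cited from the July 2004 version, arXiv:math/0407415.

\bibitem{Vojta}
P. Vojta,
\emph{Diophantine Approximations and Value Distribution Theory},
Lecture Notes in Math. 1239, Springer, 1987.

\bibitem{Xiao}
Z. Xiao,
Greatest common divisors for polynomials in almost units and
applications to linear recurrence sequences,
arXiv:2110.01751.

\end{thebibliography}

\end{document}
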